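\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the absence of bound states\\ for waveguides in 2D periodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Helmholtz operator of a doubly periodic planar medium with a
periodic line defect. Hoang and Radosz proved that this operator has no
eigenvalues. We give a short proof of their theorem, based on one Fourier
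multiplier estimate, Neumann series and a determinant that is symmetric in the
Floquet multipliers of the background. The same determinant also shows that
the spectrum is purely absolutely continuous.
\end{abstract}

\section{Introduction}

A line defect in a photonic crystal can carry light at frequencies which the
crystal itself does not transmit \cite{Joann}. For such a device to act as a
waveguide, the light has to travel along the defect without being trapped.
In mathematical terms, the underlying operator should have no eigenvalues.

The model is the spectral problem
\begin{equation}\label{eq:problem}
-\frac{1}{\eps(\bx)}\Delta u=\lambda u\quad\text{on }\R^2,
\qquad \eps=\eps_0+\eps_1 .
\end{equation}
Here $\eps_0,\eps_1\in L^\infty(\R^2,\R)$, and $\eps$ is bounded below by a
positive constant. The background $\eps_0$ is $\Z^2$-periodic. The defect
$\eps_1$ is $1$-periodic in $x_2$ and vanishes for large $|x_1|$. We make no
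other assumptions.

For fully periodic operators, eigenvalues are excluded by the method of
L.~Thomas \cite{Thomas}, in which the quasimomentum is given a large imaginary
part; see \cite{Kuch} for an account. Periodic waveguides with hard walls were
studied, for instance, by A.~Sobolev and J.~Walthoe \cite{SobWal}. N.~Filonov
and F.~Klopp \cite{FK} proved absolute continuity for a periodic guide in an
asymptotically homogeneous medium. For a periodic background, conditions under
which the defect creates spectrum in a gap are found in \cite{AS,KO}.

The absence of eigenvalues for \eqref{eq:problem} is due to V.~Hoang and
M.~Radosz \cite{HR}. Their proof, the only one we know of, leads to a Fredholm
equation on the unit cell. To continue it analytically, they follow the poles
of the cell resolvent along a path that avoids their collisions, and then
localize each pole for large complex quasimomentum.

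In the proof below no pole has to be followed. We reduce the problem to a
question about three matrices, and answer it with a polynomial in their
entries. The Bloch variety, Puiseux series, residues, the analytic Fredholm
theorem and unique continuation are not needed. As a by-product we obtain the
absolute continuity of the spectrum, which was left open in \cite{HR}.

Several ingredients come from earlier work. Besides Thomas' idea, we take two
observations from \cite{HR}: exponential weights with a large rate in $2\pi\N$
make the background operator invertible on a whole strip of quasimomenta, and
the free Floquet multipliers are distinct when the quasimomentum has imaginary
part in $\frac\pi2+2\pi\N$. Reducing an elliptic equation on a cylinder to
finite dimensions by exponential weights is familiar from the work of
K.~Kirchg\"assner \cite{Kirch} and A.~Mielke \cite{Mielke}; for periodic
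coefficients see V.~Kozlov and J.~Taskinen \cite{KT}. Symmetrizing over the
roots of a polynomial is the classical device behind resultants. The last step
in the proof of absolute continuity follows \cite{FK}.

\section{Notation and preliminaries}

\subsection{The Floquet-Bloch transformation}

The operator $H=-\eps^{-1}\Delta$ with domain $H^2(\R^2)$ is self-adjoint in
$L^2(\R^2,\eps)$. On the cylinder $S=\R\times(\R/\Z)$ we write
\[
\Delta_k=\partial_1^2+(\partial_2+ik)^2\qquad(k\in\C).
\]
For real $k$, the operator $H_k=-\eps^{-1}\Delta_k$ with domain $H^2(S)$ is
self-adjoint in $L^2(S,\eps)$. The unitary transformation
$u\mapsto(2\pi)^{-1/2}\sum_{n\in\Z}e^{-ik(x_2+n)}u(x_1,x_2+n)$ gives the
standard decomposition (see \cite[Section XIII.16]{RS})
\begin{equation}\label{eq:direct}
H\cong\int_{(0,2\pi)}^{\oplus}H_k\,dk .
\end{equation}
Differential equations on $S$ are understood in the sense of distributions.

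\subsection{Weighted spaces}

Given $0<\theta<\pi$ and $\Lambda>0$, we let the parameters range over
\[
k\in Z:=\{k\in\C:\ \theta<\Re k<2\pi-\theta\},
\qquad \lambda\in\C,\ |\lambda|<\Lambda ,
\]
and we fix a number
\begin{equation}\label{eq:tau}
\tau\in2\pi\N\quad\text{with}\quad
\theta\tau\ge4\Lambda\max\{\|\eps\|_\infty,\|\eps_0\|_\infty\}.
\end{equation}
A family of operators is called \emph{bounded analytic} if it is analytic and
uniformly bounded, in operator norm, on this range of parameters.

Let $X$, $X_+$, $X_-$ be the Hilbert spaces of functions on $S$ with norms
\[
\|f\|_X=\|e^{-\tau|x_1|}f\|_{L^2(S)},\qquad
\|f\|_{X_\pm}=\|e^{\pm\tau x_1}f\|_{L^2(S)} .
\]
The spaces $L^2(S)$ and $X_\pm$ embed continuously in $X$. Multiplication by
$\eps_1$ is bounded from $X$ to $X_\pm$, since $\eps_1$ vanishes for large
$|x_1|$. The translation $(Tf)(x_1,x_2)=f(x_1+1,x_2)$ is bounded and invertible
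on $X$, and
\begin{equation}\label{eq:decay}
\|T^{\pm n}f\|_X\to0\quad(n\to+\infty)\qquad\text{for }f\in L^2(S)+X_\pm .
\end{equation}
For $f\in L^2(S)$ this follows from dominated convergence, and for $f\in X_\pm$
from $\|T^{\pm n}f\|_{X_\pm}=e^{-\tau n}\|f\|_{X_\pm}$.

We need one estimate. Its short proof is in the appendix.

\begin{lemma}\label{lem:green}
There are bounded analytic families $G_\pm(k):X_\pm\to X_\pm$ with
$\Delta_kG_\pm f=f$ for all $f\in X_\pm$ and
\[
\|G_\pm(k)\|\le\rho(k):=\frac{1}{\theta\max\{\tau,|\Im k|\}} .
\]
\end{lemma}

\section{Main result and general plan of the paper}

\subsection{The main result}

\begin{theorem}[Hoang and Radosz \cite{HR}]\label{thm:main}
The operator $H=-\eps^{-1}\Delta$ has no eigenvalues.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item[\textbf{1.}] The solutions in $X$ of the background equation form a space
of finite dimension, on which $T$ acts by a matrix $M$. Every solution of the
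waveguide equation in $X$ is asymptotic to a background solution at each end of
the cylinder. This correspondence is described by two matrices $A_\pm$.
\item[\textbf{2.}] A certain polynomial $D$ in the entries of $M,A_+,A_-$
vanishes whenever $\lambda$ is an eigenvalue of $H_k$.
\item[\textbf{3.}] For large $\Im k$ the three matrices are close to those of
the free Laplacian. It follows that $D$ does not vanish identically in $k$.
\end{enumerate}

\subsection{Plan of the paper}

These steps occupy sections \ref{sec:reform}, \ref{sec:det} and
\ref{sec:asymp}, and section \ref{sec:proof} concludes the proof. Section
\ref{sec:ac} treats absolute continuity and is not needed for theorem
\ref{thm:main}.

\section{Reformulation of the problem}\label{sec:reform}

\subsection{Solutions of the free equation}

Let $j=(m,s)$ run through the $N=2\tau/\pi$ pairs with $m\in2\pi\Z$,
$-\tau\le m<\tau$ and $s=\pm1$. Put $\kappa_j=s(m+k)$, so that
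$\theta<|\Re\kappa_j|<\tau-\theta$. Fix $\phi\in C_0^\infty(\R)$ with
$\int\phi=1$, and define $J(k):\C^N\to X$ and $C(k):X\to\C^N$ by
\[
Jc=\sum_{j}c_j\,e^{\kappa_jx_1+imx_2},\qquad
(Cv)_j=\int_S v(\bx)\,e^{-\kappa_jx_1-imx_2}
\Big(\phi(x_1)-\frac{\phi'(x_1)}{2\kappa_j}\Big)\,d\bx .
\]

\begin{lemma}\label{lem:free}
The families $J$ and $C$ are bounded analytic. The range of $J$ is
$\{v\in X:\Delta_kv=0\}$, and
\[
CJ=I,\qquad CTJ=\diag(e^{\kappa_j}).
\]
\end{lemma}

\begin{proof}
The first claim follows from the bounds on $\Re\kappa_j$. The equation
$\Delta_kv=0$ says that, for each $m\in2\pi\Z$, the coefficient of $e^{imx_2}$
in $v$ has the form $ae^{(m+k)x_1}+be^{-(m+k)x_1}$. Unless $-\tau\le m<\tau$,
we have $|\Re(m+k)|>\tau$, and then $v\in X$ forces $a=b=0$. This identifies
the range of $J$. For $\kappa\ne0$,
\[
\int_\R\Big(\phi-\frac{\phi'}{2\kappa}\Big)dx_1=1,\qquad
\int_\R e^{-2\kappa x_1}\Big(\phi-\frac{\phi'}{2\kappa}\Big)dx_1=0,
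\]
the second identity by partial integration. Together with orthogonality in
$x_2$, this gives $CJ=I$. Finally, $TJ=J\diag(e^{\kappa_j})$.
\end{proof}

\subsection{Derivation of a matrix problem}

On $\{\pm x_1<0\}$ the weights of $X$ and $X_\pm$ coincide. Therefore
\[
Gf:=G_+(\mathbf 1_{\{x_1<0\}}f)+G_-(\mathbf 1_{\{x_1>0\}}f)
\]
is a right inverse of $\Delta_k$ on $X$ with $\|G\|\le2\rho(k)$. We set
\[
U=I+\lambda G\eps,\quad U_0=I+\lambda G\eps_0\quad\text{on }X,\qquad
R_\pm=G_\pm(I+\lambda\eps_0G_\pm)^{-1}\quad\text{on }X_\pm .
\]
By \eqref{eq:tau}, the operators $\lambda G\eps$, $\lambda G\eps_0$ and
$\lambda\eps_0G_\pm$ have norm at most $\frac12$. Hence, by Neumann series,
$U$, $U_0$, their inverses and $R_\pm$ are bounded analytic. By construction,
\begin{equation}\label{eq:intertwine}
\Delta_kU=\Delta_k+\lambda\eps,\qquad
\Delta_kU_0=\Delta_k+\lambda\eps_0,\qquad
(\Delta_k+\lambda\eps_0)R_\pm=I .
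\end{equation}
Now define three bounded analytic families of $N\times N$ matrices:
\begin{equation}\label{eq:matrices}
M=CU_0\,T\,U_0^{-1}J,\qquad
A_\pm=CU_0\,(I+\lambda R_\pm\eps_1)\,U^{-1}J .
\end{equation}

To interpret $M$, let $E_0=\{w\in X:(\Delta_k+\lambda\eps_0)w=0\}$. By
\eqref{eq:intertwine} and lemma \ref{lem:free}, $U_0^{-1}J$ is a bijection from
$\C^N$ onto $E_0$, with inverse $w\mapsto CU_0w$. Since $\eps_0$ is periodic in
$x_1$, the translation $T$ maps $E_0$ bijectively onto itself, and $M$ is its
matrix in these coordinates. Thus $M$ is invertible and
\begin{equation}\label{eq:conj}
M^nCU_0w=CU_0T^nw\qquad(w\in E_0,\ n\in\Z).
\end{equation}

\begin{proposition}\label{prop:reduce}
Suppose $0\ne v\in L^2(S)$ solves $(\Delta_k+\lambda\eps)v=0$. Then there is a
vector $0\ne c\in\C^N$ such that
\[
M^nA_+c\to0\quad\text{and}\quad M^{-n}A_-c\to0\qquad(n\to+\infty).
\]
\end{proposition}

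\begin{proof}
By \eqref{eq:intertwine}, $\Delta_kUv=0$, so $v=U^{-1}Jc$ with some $c\ne0$.
Put $v_\pm=v+\lambda R_\pm\eps_1v$. Then
$(\Delta_k+\lambda\eps_0)v_\pm=(\Delta_k+\lambda\eps)v=0$. Hence
$v_\pm\in E_0$, and $CU_0v_\pm=A_\pm c$ by \eqref{eq:matrices}. As
$v_\pm\in L^2(S)+X_\pm$, \eqref{eq:conj} and \eqref{eq:decay} give
$M^{\pm n}A_\pm c=CU_0T^{\pm n}v_\pm\to0$.
\end{proof}

\section{An analytic determinant}\label{sec:det}

The condition in proposition \ref{prop:reduce} depends on which eigenvalues of
$M$ lie inside the unit circle, and this selection is not analytic in $k$. We
remove the difficulty by taking a product over all possible selections.

Let $M,A_+,A_-$ be arbitrary $N\times N$ matrices, and let
$\mu_1,\dots,\mu_N$ be the eigenvalues of $M$, repeated according to algebraic
multiplicity. For $K\subset\{1,\dots,N\}$ with complement $K^c$, put
\[
p_K(z)=\prod_{j\in K}(z-\mu_j),\qquad B_K=p_K(M)A_++p_{K^c}(M)A_-
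\]
(with $p_\emptyset=1$), and define
\[
P(M,A_+,A_-)=\prod_{K\subset\{1,\dots,N\}}\det B_K .
\]

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[(i)] $P$ is a polynomial in the entries of $M$, $A_+$, $A_-$.
\item[(ii)] If the eigenvalues of $M$ are distinct, then $P(M,I,I)\ne0$.
\item[(iii)] Let $M$ be invertible and $K=\{j:|\mu_j|<1\}$. If
$M^{\pm n}a_\pm\to0$ as $n\to+\infty$, then $p_K(M)a_+=p_{K^c}(M)a_-=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Regard the $\mu_j$ as independent variables. Permuting them only permutes
the factors $\det B_K$. By the fundamental theorem on symmetric polynomials,
the product is a polynomial in the matrix entries and the elementary symmetric
functions of the $\mu_j$. Up to sign, the latter are the coefficients of the
characteristic polynomial of $M$.

(ii) For $A_\pm=I$, the eigenvalues of $B_K$ are
$p_K(\mu_j)+p_{K^c}(\mu_j)$. In each of these sums exactly one term vanishes.

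(iii) The vectors $a$ with $M^na\to0$ form an $M$-invariant subspace on which
all eigenvalues of $M$ have modulus less than $1$. The characteristic
polynomial of this restriction divides $p_K$, so $p_K(M)a_+=0$ by the
Cayley-Hamilton theorem. Likewise, on the subspace where $M^{-n}a\to0$ all
eigenvalues of $M$ have modulus greater than $1$, whence $p_{K^c}(M)a_-=0$.
\end{proof}

We insert the matrices \eqref{eq:matrices} and write
\[
D(k,\lambda)=P(M,A_+,A_-).
\]

\begin{proposition}\label{prop:zero}
The function $D$ is analytic on $Z\times\{|\lambda|<\Lambda\}$. If
$(\Delta_k+\lambda\eps)v=0$ has a nonzero solution in $L^2(S)$, then
$D(k,\lambda)=0$.
\end{proposition}

\begin{proof}
Analyticity follows from lemma \ref{lem:algebra}(i). For the vector $c\ne0$ of
proposition \ref{prop:reduce}, lemma \ref{lem:algebra}(iii) with
$a_\pm=A_\pm c$ yields $B_Kc=0$. So one factor of $D$ vanishes.
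\end{proof}

\section{Asymptotic behavior of $D$ as $\Im k\to\infty$}\label{sec:asymp}

\begin{proposition}\label{prop:nonzero}
For each $\lambda$ with $|\lambda|<\Lambda$, the function $D(\cdot,\lambda)$
does not vanish identically on $Z$.
\end{proposition}

\begin{proof}
Take $k=\pi+i(\frac\pi2+\ell)$ with $\ell\in2\pi\N$. Then
$e^{\kappa_j}=is\,e^{s(m+\pi)}$ for $j=(m,s)$. These $N$ numbers are distinct
and do not depend on $\ell$. Denote by $M_\infty$ the diagonal matrix they form.

As $\ell\to\infty$ we have $\rho(k)\to0$. Hence $U$, $U_0$ and their inverses
tend to $I$, and $R_\pm\eps_1$ tends to $0$, in the norm of operators on $X$.
Since $J$ and $C$ stay bounded, \eqref{eq:matrices} and lemma \ref{lem:free}
give $M\to M_\infty$ and $A_\pm\to I$. By lemma \ref{lem:algebra}(i) and (ii),
$D(k,\lambda)\to P(M_\infty,I,I)\ne0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

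\begin{proof}[Proof of theorem \ref{thm:main}]
Suppose that $\lambda$ is an eigenvalue of $H$. By \eqref{eq:direct}, it is an
eigenvalue of $H_k$ for all $k$ in a subset of $(0,2\pi)$ of positive measure.
Choose $\Lambda>|\lambda|$, and $\theta$ so small that the part of this subset
in $(\theta,2\pi-\theta)$ still has positive measure. By proposition
\ref{prop:zero}, the analytic function $D(\cdot,\lambda)$ has uncountably many
zeros in the connected open set $Z$, so it vanishes identically. This
contradicts proposition \ref{prop:nonzero}.
\end{proof}

\begin{remark}
Only the boundedness, periodicity and support properties of $\lambda\eps_0$
and $\lambda\eps_1$ were used. Replacing these functions by $\lambda-V_0$ and
$-V_1$ proves the theorem for $-\Delta+V_0+V_1$, where $V_0$ is bounded and
$\Z^2$-periodic and $V_1$ satisfies the assumptions on $\eps_1$.
\end{remark}

\section{Absolute continuity}\label{sec:ac}

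The function $D$ also controls the resolvent of $H_k$, which leads to a
stronger statement.

\begin{theorem}\label{thm:ac}
The spectrum of $H$ is purely absolutely continuous.
\end{theorem}

\begin{proof}
Fix $k\in(\theta,2\pi-\theta)$ and a compactly supported $f\in L^2(S)$. For
nonreal $\lambda$ with $|\lambda|<\Lambda$, the function
$v=(H_k-\lambda)^{-1}f\in L^2(S)$ solves $(\Delta_k+\lambda\eps)v=g$, where
$g=-\eps f\in X_+\cap X_-$. By \eqref{eq:intertwine} and lemma \ref{lem:free},
$v=U^{-1}(Jc+Gg)$ for some $c\in\C^N$. The functions
$v_\pm=v+R_\pm(\lambda\eps_1v-g)$ belong to $E_0\cap(L^2(S)+X_\pm)$, and
\[
CU_0v_\pm=A_\pm c+b_\pm,\qquad
b_\pm=CU_0\big[(I+\lambda R_\pm\eps_1)U^{-1}Gg-R_\pm g\big].
\]
By \eqref{eq:decay}, \eqref{eq:conj} and lemma \ref{lem:algebra}(iii),
\[
B_Kc=-p_K(M)b_+-p_{K^c}(M)b_-\qquad\text{for }K=\{j:|\mu_j|<1\}.
\]
The vectors $b_\pm$ and all the matrices $p_L(M)$ and $B_L$,
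$L\subset\{1,\dots,N\}$, are bounded uniformly in $\lambda$. By Cramer's rule
$(\det B_K)c$ is bounded, and hence so are $D(k,\lambda)c$ and
$|D(k,\lambda)|\,\|v\|_X$. Since $f$ has compact support, we obtain
\[
|D(k,\lambda)|\;\big|\langle(H_k-\lambda)^{-1}f,f\rangle_{L^2(S,\eps)}\big|
\le\mathrm{const}
\]
with a constant independent of $\lambda$. By Stone's formula, the spectral
measure of $f$ has a locally bounded density on the open set
$\{\lambda\in(-\Lambda,\Lambda):D(k,\lambda)\ne0\}$. The functions $f$
considered are dense, so $H_k$ is purely absolutely continuous on that set.

We finish as in \cite[Sections 6 and 7]{FK}. Let
$\mathcal N\subset(-\Lambda,\Lambda)$ be a Borel set of measure zero. By
proposition \ref{prop:nonzero}, every zero of $D$ lies in one of the sets
$\{\partial_k^rD=0,\ \partial_k^{r+1}D\ne0\}$, $r=0,1,\dots$. By the implicit
function theorem, these sets are covered by countably many graphs
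$k=h(\lambda)$ with $h$ analytic on a disc. Each $\Re h$ is locally Lipschitz,
so it maps null subsets of $\R$ to null sets. Thus for almost every
$k\in(\theta,2\pi-\theta)$ the function $D(k,\cdot)$ has no zero in
$\mathcal N$, and the spectral projection $\mathbf 1_{\mathcal N}(H_k)$
vanishes. Since $\theta$ is arbitrary, \eqref{eq:direct} gives
$\mathbf 1_{\mathcal N}(H)=0$. Since $\Lambda$ is arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Estimate for the symbol: proof of lemma \ref{lem:green}}

On the Fourier mode $e^{i\xi x_1+imx_2}$, with $\xi\in\R$ and $m\in2\pi\Z$, the
operator $e^{\pm\tau x_1}\Delta_ke^{\mp\tau x_1}$ acts as multiplication by
\[
(i\xi\mp\tau)^2-(m+k)^2=\alpha\beta,\qquad
\alpha=i\xi\mp\tau+(m+k),\quad\beta=i\xi\mp\tau-(m+k).
\]
Because $\tau,m\in2\pi\Z$ and $k\in Z$, both $|\Re\alpha|$ and $|\Re\beta|$
exceed $\theta$. Moreover, $|\alpha+\beta|\ge2\tau$ and
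$|\alpha-\beta|\ge2|\Im k|$, so one of $|\alpha|,|\beta|$ is at least
$\max\{\tau,|\Im k|\}$. Hence $|\alpha\beta|^{-1}\le\rho(k)$.

Let $Q_\pm(k)$ be the Fourier multiplier on $L^2(S)$ with symbol
$(\alpha\beta)^{-1}$, and put
$G_\pm=e^{\mp\tau x_1}Q_\pm e^{\pm\tau x_1}$. This is a right inverse of
$\Delta_k$ on $X_\pm$, and its norm is at most $\rho(k)$ by Plancherel's
theorem. The symbol is analytic in $k\in Z$ and uniformly bounded. By Cauchy's
estimates, its Taylor series in $k$ converge uniformly in $(\xi,m)$, so $G_\pm$
is analytic in operator norm. \qed

\end{document}
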